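\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Rbar}{\overline{\mathbb R}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\NN}{\mathbb N}
\newcommand{\Laur}{\Rbar[x_1^{\pm1},\dots,x_n^{\pm1}]}
\newcommand{\ba}{\mathbf a}
\newcommand{\be}{\mathbf e}
\newcommand{\bu}{\mathbf u}
\newcommand{\bv}{\mathbf v}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bzero}{\mathbf 0}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}

\DeclareMathOperator{\Cox}{Cox}
\DeclareMathOperator{\Hom}{Hom}
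\DeclareMathOperator{\lead}{lead}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\spann}{span}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\trop}{trop}

\begin{document}

\title{Varieties of Tropical Ideals without the Gr\"obner Complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Maclagan and Rinc\'on that the
variety of a tropical ideal, in any tropical toric variety, is a finite
$\RR$-rational polyhedral complex. The proof works directly from the
elimination axiom, and uses neither initial matroids nor the Gr\"obner
complex. We attach to each point of the torus one monomial ideal, which
contains a power of a fixed variable exactly when the point is off the
variety. All these monomial ideals have the same Hilbert function. This
yields a finite tropical basis, together with a bound on its degree.
\end{abstract}

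\maketitle

\section{Introduction}

Tropical geometry rests on a finiteness theorem that goes back to Bieri
and Groves \cite{BG84}: the tropicalization of an algebraic variety,
although defined by infinitely many conditions, is a finite union of
polyhedra. Following the work of Jeffrey and Noah Giansiracusa on
tropical schemes \cite{GG16}, Maclagan and Rinc\'on \cite{MR18} showed
that no field is needed for this. A matroidal condition on an ideal of
tropical polynomials is enough. The purpose of this paper is to give a
simpler proof of their theorem.

Let $\Rbar=\RR\cup\{\infty\}$, with the operations $\oplus=\min$ and
$\odot=+$. For a submonoid $\Lambda\subseteq\ZZ^n$, let $\Rbar[\Lambda]$
be the semiring of tropical polynomials with exponents in $\Lambda$. The
main cases are $\Rbar[\NN^n]=\Rbar[x_1,\dots,x_n]$ and
$\Rbar[\ZZ^n]=\Laur$. We write $[f]_\bu$ for the coefficient of
$\bx^\bu$ in $f$, and $\supp(f)=\{\bu:[f]_\bu\neq\infty\}$.

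\begin{definition}\label{d:tropicalideal}
An ideal $I\subseteq\Rbar[\Lambda]$ is a \emph{tropical ideal} if,
whenever $f,g\in I$ and $[f]_\bu=[g]_\bu\neq\infty$, some $h\in I$
satisfies $[h]_\bu=\infty$ and
\[
[h]_\bv\ge\min([f]_\bv,[g]_\bv)\quad\text{for all $\bv$, with equality if }
[f]_\bv\neq[g]_\bv .
\]
We call such an $h$ an \emph{elimination} of $\bu$ from $f$ and $g$.
\end{definition}

Note that $\supp(h)\subseteq(\supp(f)\cup\supp(g))\setminus\{\bu\}$. The
condition thus says that the elements of $I$ supported in any given
finite set are the vectors of a valuated matroid
\cite[Theorem 3.4]{MT01}, as in \cite[Definitions 1.1 and 4.3]{MR18}.

The \emph{variety} $V(f)$ of a polynomial consists of the points $\bw$ at
which $f(\bw)=\min_\bu([f]_\bu+\bw\cdot\bu)$ is either infinite or
attained by two or more terms. Here $\bw$ ranges over $\Rbar^n$ if
$\Lambda=\NN^n$, and over $\RR^n$ if $\Lambda=\ZZ^n$. The variety of an
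ideal is $V(I)=\bigcap_{f\in I}V(f)$. The main theorem of \cite{MR18} is
the following; its toric terminology is recalled in
Section~\ref{s:toric}.

\begin{theorem}[{\cite[Theorems 1.2 and 5.11]{MR18}}]\label{t:mainintro}
The variety of a tropical ideal in $\Rbar[x_1,\dots,x_n]$ is the support
of a finite $\RR$-rational polyhedral complex in $\Rbar^n$. More
generally, for every rational fan $\Sigma$, the variety of a locally
tropical ideal in $\Cox(\trop(X_\Sigma))$ is the support of a finite
$\RR$-rational polyhedral complex in $\trop(X_\Sigma)$.
\end{theorem}

The difficulty is to find, in each torus orbit, a finite \emph{tropical
basis}: a finite set $\cT\subseteq I$ with $V(I)=\bigcap_{f\in\cT}V(f)$.
The only earlier proof we know is the original one, which is modeled on
the classical case \cite[\S\S2.5--2.6]{MS15}. It describes the bases,
circuits and cycles of the initial matroids of a valuated matroid,
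deduces that initial ideals of homogeneous tropical ideals are tropical,
and shows that generic ones are monomial. It then builds a polyhedral
complex in each degree and proves that finitely many degrees suffice.
This gives the Gr\"obner complex. Finally it finds one polynomial to
exclude each cell lying off the variety, and dehomogenizes.

We go to the tropical basis directly. Put $|\bu|=|u_1|+\dots+|u_n|$ and
$E_d=\{\bu\in\ZZ^n:|\bu|\le d\}$. For a tropical ideal $I\subseteq\Laur$,
let $H_I(d)$ be the rank of the matroid that $I$ defines on $E_d$.

\begin{theorem}\label{t:basisintro}
Every tropical ideal $I\subseteq\Laur$ has a finite tropical basis
supported in $E_D$, where $D$ depends only on $n$ and the function $H_I$.
\end{theorem}

The idea is as follows. Since we can divide by monomials, a point $\bw$
is off $V(I)$ exactly when, for some $f\in I$, the constant term alone
attains the minimum in $f(\bw)$. Order terms by their value at $\bw$, and
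break ties so that \emph{the constant term loses every tie}. Then $\bw$
is off $V(I)$ exactly when a constant is a leading term. So leading terms
decide membership in $V(I)$ at every point, generic or not, and there is
no need to understand nonmonomial initial ideals. The leading terms at
$\bw$ are recorded by a monomial ideal with Hilbert function $H_I$, and
there are only finitely many such ideals.

The only results that the proof of Theorem~\ref{t:mainintro} takes for
granted are Dickson's lemma, the fact that the bases of a matroid have
equal size, and elementary convexity. We do not recover the Gr\"obner
complex itself, which is of independent interest.

Several ingredients come from earlier work. The finiteness of the set of
monomial ideals with a given Hilbert function \cite{Mac01} is also the
source of finiteness in \cite{MR18}, and the tropical bases there also
consist of fundamental circuits; compare \cite{BJS+07}. Our tie-breaking
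rule is one of the generalized term orders of Pauer and Unterkircher
\cite{PU99}. Such orders are combined with valuations in \cite{BLV24}, as
ordinary term orders are in \cite{CM19}. Lemma~\ref{l:gauss} is a
weighted version of a lemma on standard monomials in
\cite[\S2.2]{MR22}. Testing for a power of one variable is in the spirit
of the Rabinowitsch trick and of the use of reverse lexicographic orders
for saturation \cite{BS87}. For ideals over a field, degree bounds for
tropical bases are due to Alessandrini and Nesci \cite{AN13}, in terms of
the Hilbert polynomial, and to Joswig and Schr\"oter \cite{JS18}, who use
reverse lexicographic saturation. Both arguments pass through the
Gr\"obner complex or fan. Our contribution is the observation, made
precise in Proposition~\ref{p:monomialideal}, that one well-chosen order
makes this passage unnecessary.

The paper is arranged as follows. Section~\ref{s:leading} treats leading
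terms. Section~\ref{s:bases} proves Theorem~\ref{t:basisintro}
(Theorem~\ref{t:basis}). Section~\ref{s:toric} fits the torus orbits
together and proves Theorem~\ref{t:mainintro} (Theorem~\ref{t:main}).

\section{Leading terms for tropical ideals}\label{s:leading}

In this section we define leading terms, and show that the exponents that
never lead form a basis of a matroid. Here and in Section~\ref{s:bases},
$I$ is a tropical ideal in $\Laur$. For a finite set $E\subseteq\ZZ^n$ we
put
\[
I_E:=\{f\in I : f\neq\infty,\ \supp(f)\subseteq E\}.
\]

\subsection{Underlying matroids}

Call a finite set $B\subseteq\ZZ^n$ \emph{independent} if
$I_B=\emptyset$. By Definition~\ref{d:tropicalideal}, an elimination from
$f$ and $g$ can equal $\infty$ only if $f=g$. So if two elements of $I_E$
have different supports $C$ and $C'$, both containing $\bu$, then scaling
one of them and eliminating $\bu$ gives an element of $I_E$ supported in
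$(C\cup C')\setminus\{\bu\}$. The minimal supports of elements of $I_E$
are therefore the circuits of a matroid on $E$. Its \emph{bases}, the
maximal independent subsets of $E$, all have the same size $\rank(E)$
\cite[\S\S1.1--1.2]{Oxl11}. We set $H_I(d):=\rank(E_d)$.

\begin{lemma}\label{l:unique}
If $B$ is independent, then at most one $f\in I$ has
$\supp(f)\subseteq B\cup\{\bzero\}$ and $[f]_\bzero=0$.
\end{lemma}

\begin{proof}
An elimination of $\bzero$ from two such polynomials is supported in $B$,
so it equals $\infty$. The two polynomials are thus equal.
\end{proof}

\subsection{Leading terms}

We now order the terms of a polynomial.

\begin{definition}\label{d:lead}(\emph{Leading terms.})
Fix $\bw\in\RR^n$. The \emph{key} of a term $c\odot\bx^\bu$, with
$c\in\RR$, is the vector
\[
(\,c+\bw\cdot\bu,\ -|\bu|,\ u_1,\dots,u_n\,)\in\RR^{n+2}.
\]
We order terms totally by comparing their keys lexicographically. The
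\emph{leading term} of a polynomial $f\neq\infty$ is its smallest term,
and $\lead_\bw(f)\in\ZZ^n$ is the exponent of that term. For a finite set
$E\subseteq\ZZ^n$, put
\[
L_\bw(E):=\{\lead_\bw(f):f\in I_E\}\subseteq E .
\]
\end{definition}

Multiplying $f$ by a scalar in $\RR$ does not change $\lead_\bw(f)$. We
need two more properties of the order.

\begin{lemma}\label{l:order}
Let $f\neq\infty$ and $\bu=\lead_\bw(f)$.
\begin{enumerate}
\item[(a)] We have $\bu=\bzero$ if and only if the constant term is the
only term attaining the minimum in $f(\bw)$.
\item[(b)] If $|\bu+\bv|=|\bu|+|\bv|$, then
$\lead_\bw(\bx^\bv\odot f)=\bu+\bv$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (a) holds because $-|\ba|<0$ for all $\ba\neq\bzero$. For (b),
multiplication by $\bx^\bv$ adds $(\bw\cdot\bv,\,|\ba|-|\ba+\bv|,\,\bv)$
to the key of the term with exponent $\ba$. By the triangle inequality
this vector is at least $(\bw\cdot\bv,\,-|\bv|,\,\bv)$, and equality
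holds for $\ba=\bu$. The smallest term thus stays smallest.
\end{proof}

The next lemma is Gauss--Jordan elimination, with leading terms as
pivots.

\begin{lemma}\label{l:gauss}
Let $E\subseteq\ZZ^n$ be finite, and put $L=L_\bw(E)$ and
$B=E\setminus L$. For each $\bu\in L$ there is
$f_\bu\in I_{B\cup\{\bu\}}$ with $\lead_\bw(f_\bu)=\bu$. Moreover, $B$ is
a basis of $E$.
\end{lemma}

\begin{proof}
We show by induction on the size of a subset $A\subseteq L$ that there
are polynomials $f_\bu\in I_E$, one for each $\bu\in L$, with
\begin{equation}\label{eq:cleared}
\lead_\bw(f_\bu)=\bu\qquad\text{and}\qquad
\supp(f_\bu)\cap A\subseteq\{\bu\}.
\end{equation}
For $A=\emptyset$ this is the definition of $L$. Suppose that
\eqref{eq:cleared} holds for $A$, and let $\bv\in L\setminus A$. To pass
to $A\cup\{\bv\}$ we need only replace those $f_\bu$ with $\bu\neq\bv$
and $\bv\in\supp(f_\bu)$. Given such a $\bu$, let $g$ be the scalar
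multiple of $f_\bv$ with $[g]_\bv=[f_\bu]_\bv$, and let $h$ be an
elimination of $\bv$ from $f_\bu$ and $g$.

The leading term $T$ of $f_\bu$ is smaller than the term of $f_\bu$ with
exponent $\bv$, which is the leading term of $g$. So $T$ is smaller than
every term of $g$. In particular $[f_\bu]_\bu<[g]_\bu$, and hence $T$ is
a term of $h$. Every term of $h$ is at least as large as some term of
$f_\bu$ or $g$, so $T$ is the leading term of $h$. Since $\supp(g)$
misses $A$, the support of $h$ meets $A\cup\{\bv\}$ at most in $\bu$.
Replacing $f_\bu$ by $h$ completes the induction.

The case $A=L$ is the first assertion. It shows that no element of $L$
can be added to $B$ to give an independent set. The set $B$ itself is
independent, because the support of every $f\in I_E$ contains
$\lead_\bw(f)\in L$.
\end{proof}

\section{Tropical bases for tropical ideals}\label{s:bases}

In this section we collect the sets $L_\bw(E_d)$ into one monomial ideal,
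and deduce Theorem~\ref{t:basisintro}.

We regard a \emph{monomial ideal} as a possibly empty set of ordinary
monomials, in a fixed finite set of variables, that is closed under
multiplication by each variable. Its \emph{Hilbert function} counts the
monomials of each degree that it omits. Dickson's lemma says that there
is no infinite strictly ascending chain of monomial ideals.

We use $2n+1$ variables $y_1,\dots,y_n,z_1,\dots,z_n,t$. One should think
of $y_i$ as $x_i$, of $z_i$ as $x_i^{-1}$, and of $t$ as a homogenizing
variable. For $\bu\in E_d$ put
\[
m(\bu,d):=t^{\,d-|\bu|}\prod_{u_i>0}y_i^{u_i}\prod_{u_i<0}z_i^{-u_i}.
\]
The map $\bu\mapsto m(\bu,d)$ is a bijection from $E_d$ to the set of
monomials of degree $d$ that are divisible by none of the products
$y_iz_i$.

\begin{definition}(\emph{The monomial ideal at a point.})
For $\bw\in\RR^n$, let $J_\bw$ consist of all monomials divisible by some
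$y_iz_i$, together with all $m(\bu,d)$ for which $d\ge0$ and
$\bu\in L_\bw(E_d)$.
\end{definition}

\begin{proposition}\label{p:monomialideal}
For every $\bw\in\RR^n$, the set $J_\bw$ is a monomial ideal with Hilbert
function $H_I$. It contains a power of $t$ if and only if
$\bw\notin V(I)$.
\end{proposition}

\begin{proof}
Let $\bu=\lead_\bw(f)$ with $f\in I_{E_d}$. Since $f\in I_{E_{d+1}}$, we
have $t\,m(\bu,d)=m(\bu,d+1)\in J_\bw$. If $u_i<0$, then $y_i\,m(\bu,d)$
is divisible by $y_iz_i$. If $u_i\ge0$, then
$y_i\,m(\bu,d)=m(\bu+\be_i,d+1)$, and $\bu+\be_i$ is the leading exponent
of $x_i\odot f\in I_{E_{d+1}}$ by Lemma~\ref{l:order}(b). In both cases
$y_i\,m(\bu,d)\in J_\bw$. The same argument with signs reversed applies
to $z_i$, so $J_\bw$ is a monomial ideal.

The monomials of degree $d$ outside $J_\bw$ correspond to the elements of
$E_d\setminus L_\bw(E_d)$. By Lemma~\ref{l:gauss} there are $H_I(d)$ of
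them.

Finally, $\bw\notin V(I)$ means that for some $f\in I$ a single term
attains the minimum in $f(\bw)$. After dividing $f$ by a monomial, this
is the constant term. By Lemma~\ref{l:order}(a), such an $f$ exists if
and only if $\bzero\in L_\bw(E_d)$ for some $d$, that is, if and only if
some $t^d=m(\bzero,d)$ lies in $J_\bw$.
\end{proof}

The following fact is well known \cite[Corollary 2.2]{Mac01}. We include
a proof, adapted from the usual proof that an ideal has finitely many
initial ideals \cite[Theorem 1.2]{Stu96}.

\begin{lemma}\label{l:finite}
Only finitely many monomial ideals have a given Hilbert function.
\end{lemma}

\begin{proof}
Suppose that they form an infinite family. By Dickson's lemma, among the
monomial ideals contained in infinitely many members of the family (the
empty ideal is one) there is a maximal one, $J$. Some member contains $J$
strictly, and so has more monomials than $J$ in some degree $d$. The same
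is then true of every member. There are finitely many monomials of degree
$d$, so one monomial $m\notin J$ lies in infinitely many of the members
containing $J$. The ideal generated by $J$ and $m$ contradicts the
maximality of $J$.
\end{proof}

\begin{theorem}\label{t:basis}(Finite tropical bases.)
Let $I\subseteq\Laur$ be a tropical ideal. There are an integer $D$,
depending only on $n$ and $H_I$, and a finite set $\cT\subseteq I_{E_D}$
such that $V(I)=\bigcap_{f\in\cT}V(f)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{l:finite} we can choose $D$ so that every monomial ideal
with Hilbert function $H_I$ that contains a power of $t$ contains $t^D$.
Let $\cT$ be the set of all $f\in I$ such that $[f]_\bzero=0$ and
$\supp(f)\subseteq B\cup\{\bzero\}$ for some independent set
$B\subseteq E_D$. This is finite by Lemma~\ref{l:unique}.

Suppose that $\bw\notin V(I)$. By Proposition~\ref{p:monomialideal} we
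have $t^D\in J_\bw$, so $\bzero\in L_\bw(E_D)$. After scaling, the
polynomial $f_\bzero$ given by Lemma~\ref{l:gauss} for $E=E_D$ lies in
$\cT$. Its leading exponent is $\bzero$, so $\bw\notin V(f_\bzero)$ by
Lemma~\ref{l:order}(a). Thus $\bigcap_{f\in\cT}V(f)\subseteq V(I)$, and
the other inclusion holds because $\cT\subseteq I$.
\end{proof}

The rest of this section is not needed for Theorem~\ref{t:mainintro}.

\begin{example}(\emph{A point on the line.})
Let $I\subseteq\Rbar[x^{\pm1}]$ be the tropical ideal of all $f$ with
$0\in V(f)$; compare \cite[Example 2.4]{MR18}. It contains all binomials
$x^a\oplus x^b$ with $a\neq b$, and no monomial, so $H_I(d)=1$ for all
$d$. The one element of $E_d\setminus L_w(E_d)$ is $d$, $0$ or $-d$
according as $w$ is positive, zero or negative. Hence
\[
J_w=\langle z,t\rangle\ \text{ for }w>0,\qquad
J_0=\langle y,z\rangle,\qquad
J_w=\langle y,t\rangle\ \text{ for }w<0 .
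\]
Only $J_0$ avoids the powers of $t$. If the entry $-|\bu|$ were dropped
from the key, the point $0$ would have the same sets of leading exponents
as the points $w>0$, and these sets would not detect the variety.
\end{example}

\begin{remark}(\emph{An explicit degree.})
For $a\in\NN$ and $d\ge1$, write $a=\sum_{i=1}^d\binom{k_i}{i}$ with
$k_d>\dots>k_1\ge0$, and set
$a^{\langle d\rangle}=\sum_{i=1}^d\binom{k_i+1}{i+1}$. By Macaulay's
theorem, the Hilbert function $H$ of a monomial ideal satisfies
$H(d+1)\le H(d)^{\langle d\rangle}$ for all $d\ge1$, with equality for
large $d$ \cite[\S4.2]{BH93}. In Theorem~\ref{t:basis} one may take any
$D\ge1$ such that $H_I(d+1)=H_I(d)^{\langle d\rangle}$ for all $d\ge D$.
Indeed, if $t^{d+1}\in J_\bw$ and $t^d\notin J_\bw$ for some $d\ge D$,
then $J_\bw\setminus\{t^{d+1}\}$ would be a monomial ideal violating
Macaulay's inequality.
\end{remark}

\section{Subvarieties of tropical toric varieties}\label{s:toric}

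In this section we apply Theorem~\ref{t:basis} in each torus orbit to
prove Theorem~\ref{t:mainintro}. We begin by recalling the setting of
\cite[\S\S4--5]{MR18}.

Let $M$ and $N$ be dual lattices, and let $\Sigma$ be a finite rational
polyhedral fan in $N_\RR$. We write $\tau\preceq\sigma$ if $\tau$ is a
face of $\sigma$. The space $\trop(X_\Sigma)$ is the disjoint union of
the orbits
\[
N(\sigma):=N_\RR/\spann(\sigma)=\Hom(\sigma^\perp\cap M,\RR),
\qquad\sigma\in\Sigma .
\]
It is covered by the open sets
$\coprod_{\tau\preceq\sigma}N(\tau)=\Hom(\sigma^\vee\cap M,\Rbar)$, where
a point of $N(\tau)$ takes the value $\infty$ outside $\tau^\perp$. These
sets carry the topology of pointwise convergence, which is metrizable.
For $\tau\preceq\sigma$, a point $\bw\in N(\sigma)$ therefore lies in the
closure $\overline P$ of a set $P\subseteq N(\tau)$ exactly when there is
a sequence $\bw_k\in P$ such that, for all
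$\bu\in\sigma^\vee\cap\tau^\perp\cap M$,
\begin{equation}\label{eq:limit}
\lim_{k\to\infty}\bw_k\cdot\bu=
\begin{cases}
\bw\cdot\bu&\text{if }\bu\in\sigma^\perp,\\
\infty&\text{otherwise.}
\end{cases}
\end{equation}

Let $I$ be a homogeneous ideal in the Cox semiring
$S=\Cox(\trop(X_\Sigma))$, and let $\bx^{\hat\sigma}$ be the product of
the variables of $S$ that do not correspond to rays of $\sigma$.
Localizing and taking the part of degree zero gives ideals
\[
I_\sigma:=(IS_{\bx^{\hat\sigma}})_\bzero\ \subseteq\
(S_{\bx^{\hat\sigma}})_\bzero\cong\Rbar[\sigma^\vee\cap M].
\]
All we use about this construction is that $I_\sigma\subseteq I_\tau$ for
$\tau\preceq\sigma$, which holds because $\bx^{\hat\sigma}$ divides
$\bx^{\hat\tau}$.

\begin{definition}(\emph{Locally tropical ideals and their varieties.})
The ideal $I$ is \emph{locally tropical} if every $I_\sigma$ is a
tropical ideal. For $f\in\Rbar[\sigma^\vee\cap M]$, let $f^\sigma$ be the
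sum of the terms of $f$ with exponent in $\sigma^\perp$. Then
$I^\sigma:=\{f^\sigma:f\in I_\sigma\}$ is an ideal in the Laurent
polynomial semiring $\Rbar[\sigma^\perp\cap M]$, with variety
$V(I^\sigma)\subseteq N(\sigma)$. The \emph{variety} of $I$ is
\[
V_\Sigma(I):=\coprod_{\sigma\in\Sigma}V(I^\sigma)\subseteq\trop(X_\Sigma).
\]
\end{definition}

\begin{example}\label{e:affine}(\emph{Tropical affine space.})
Let $\Sigma$ consist of the faces of the positive orthant, indexed by the
subsets $\sigma\subseteq\{1,\dots,n\}$. Then $S=\Rbar[x_1,\dots,x_n]$,
trivially graded, and $N(\sigma)\subseteq\Rbar^n$ is the set of points
whose infinite coordinates are those indexed by $\sigma$. The elements of
$I_\sigma$ are the quotients of elements of $I$ by monomials in the $x_i$
with $i\notin\sigma$. Taking common denominators shows that a tropical
ideal $I\subseteq S$ is locally tropical. The terms of $f\in S$ that are
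finite on $N(\sigma)$ are those of $f^\sigma$, so $V_\Sigma(I)=V(I)$. The
first assertion of Theorem~\ref{t:mainintro} is thus a case of the
second.
\end{example}

\begin{definition}(\emph{Polyhedral complexes}
\cite[Definitions 5.1 and 5.10]{MR18}.)
A \emph{finite polyhedral complex} in $\trop(X_\Sigma)$ is a family of
finite polyhedral complexes $\Delta_\sigma$ in the spaces $N(\sigma)$
such that, for all $\tau\preceq\sigma$ and $P\in\Delta_\tau$, the set
$\overline P\cap N(\sigma)$ is empty or lies in a single polyhedron of
$\Delta_\sigma$. It is \emph{$\RR$-rational} if its polyhedra are defined
by inequalities $\bw\cdot\bu\le c$ with $\bu$ rational and $c\in\RR$.
\end{definition}

\begin{theorem}\label{t:main}(Polyhedrality.)
For every locally tropical ideal $I\subseteq\Cox(\trop(X_\Sigma))$, there
is a finite $\RR$-rational polyhedral complex in $\trop(X_\Sigma)$ with
support $V_\Sigma(I)$.
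\end{theorem}

\begin{proof}
If $h$ is an elimination of $\bu\in\sigma^\perp$ from $f,g\in I_\sigma$,
then $h^\sigma$ is an elimination of $\bu$ from $f^\sigma$ and
$g^\sigma$. So each $I^\sigma$ is a tropical ideal, and by
Theorem~\ref{t:basis} it has a finite tropical basis $\cT_\sigma$.

For $\tau\in\Sigma$, let $\cA_\tau$ be the finite set of affine forms
\[
\bw\longmapsto[f]_\bu-[f]_\bv+\bw\cdot(\bu-\bv),\qquad
\text{where }\sigma\succeq\tau,\ \ f\in\cT_\sigma,\ \
\bu,\bv\in\supp(f),\ \ \bu\neq\bv .
\]
These are defined on $N(\tau)$ because $\sigma^\perp\subseteq\tau^\perp$.
By construction $\cA_\sigma\subseteq\cA_\tau$ whenever
$\tau\preceq\sigma$. The signs of the forms in $\cA_\tau$ partition
$N(\tau)$ into the relatively open cells of a hyperplane arrangement,
whose closures form a finite $\RR$-rational polyhedral complex. For
$f\in\cT_\tau$, the set of terms attaining the minimum in $f(\bw)$ is
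constant on each cell. So $V(I^\tau)$ is a union of cells. Being closed,
it is the support of a subcomplex $\Delta_\tau$.

Now let $\tau\preceq\sigma$ and $P\in\Delta_\tau$, and suppose that
$Z=\overline P\cap N(\sigma)$ is nonempty. We must show that $Z$ lies in
a polyhedron of $\Delta_\sigma$.

We first check that $Z\subseteq V(I^\sigma)$. Let $\bw_k\in P$ converge
to $\bw\in Z$, and suppose that for some $f\in I_\sigma$ a single term
attains the minimum in $f^\sigma(\bw)$. By \eqref{eq:limit}, the values
at $\bw_k$ of the terms of $f^\sigma$ tend to their values at $\bw$,
while the values of the other terms of $f^\tau$ tend to $\infty$. So for
large $k$ a single term attains the minimum in $f^\tau(\bw_k)$. This is
impossible, since $f\in I_\tau$ and $\bw_k\in V(I^\tau)$.

The set $Z$ is convex, because $P$ is convex and \eqref{eq:limit} is
preserved by convex combinations. Choose $\bw$ in the relative interior
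of $Z$, and let $Q\subseteq N(\sigma)$ be the closure of the cell
containing $\bw$. As $\bw\in V(I^\sigma)$, we have $Q\in\Delta_\sigma$.
Each $\ell\in\cA_\sigma$ belongs to $\cA_\tau$, so either $\ell\ge0$ on
$P$ or $\ell\le0$ on $P$. By \eqref{eq:limit} the same inequality holds
on $Z$. If $\ell(\bw)=0$, then $\ell$ has an extremum on $Z$ at a
relative interior point, so it vanishes on $Z$. At each point of $Z$,
every $\ell\in\cA_\sigma$ is therefore zero or has the same sign as at
$\bw$. This says that $Z\subseteq Q$.
\end{proof}

\end{document}
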